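\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{assert}{Assertion}
\newtheorem{conj}{Conjecture}
\newtheorem*{theoremvar}{Theorem 1'}

\title{Induced matchings in connected graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For every $\Delta\geq 4$, we prove that a connected graph $G\neq C_{2,5}$ with no degree above $\Delta$ has an induced matching with at least $(n(G)-1)/(\lfloor\Delta^2/4\rfloor+\Delta)$ edges. Rounded up, this value is attained for every order. For $\Delta=4$ it improves the bound $\frac19 n(G)$ of Joos and Nguyen to $\frac18(n(G)-1)$, and for $\Delta\geq 5$ it implies all remaining cases of a conjecture of Joos.
\end{abstract}

\section{Introduction}

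Two edges of a finite simple graph $G=(V,E)$ are \emph{independent} if they are disjoint and no edge joins them. A set of pairwise independent edges is an \emph{induced matching}, and the \emph{strong matching number} $\nu_s(G)$ is the largest size of such a set. We write $n(G)=|V|$ and $m(G)=|E|$.

Computing $\nu_s(G)$ is NP-hard already for bipartite graphs of maximum degree $3$ \cite{SV82,Cameron89,Lozin02}, and much work has gone into lower bounds for graphs of bounded degree. Two small graphs play a special role. A \emph{blow-up of type $(n_1,\dots,n_5)$} arises from $C_5$ when its vertices are replaced, in cyclic order, by independent sets of these sizes, and its edges by complete bipartite graphs. The blow-ups of types $(2,2,2,2,2)$ and $(1,1,1,2,2)$ are denoted by $C_{2,5}$ and $K_{3,3}^+$.

\begin{conj}[Joos \cite{Joos16}]\label{conj:J}
Every connected graph $G\notin\{C_{2,5},K_{3,3}^+\}$ of maximum degree $\Delta\geq 3$ satisfies
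\[
\nu_s(G)\geq \frac{n(G)}{(\lceil \frac{\Delta}{2}\rceil+1)(\lfloor\frac{\Delta}{2}\rfloor+1)}.
\]
\end{conj}

The case $\Delta=3$ is a theorem of Joos, Rautenbach and Sasse \cite{JRS14}. The case $\Delta=4$, where the bound is $\frac19n(G)$, is due to Nguyen \cite{Nguyen14} and Joos \cite{Joos14}; see their joint paper \cite{JN16}. Joos \cite{Joos16} proved the conjecture for $\Delta\geq1000$ and remarked that more effort would give $\Delta\geq 200$. To our knowledge, the degrees in between have remained open.

These questions are related to the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il (see \cite{FSGT90}) that $\frac54\Delta^2$ induced matchings always suffice to cover $E$. A recent preprint \cite{Wang26} gives $1.3332\Delta^2$ for large $\Delta$. For $\Delta=4$ the conjecture predicts $\nu_s(G)\geq\frac1{20}m(G)$. For connected $G\neq C_{2,5}$, the theorem of Joos and Nguyen gives $\frac1{18}m(G)$, and Joos \cite{Joos14} conjectured $\frac1{17}m(G)$.

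We determine the least strong matching number of a connected graph for every order and every degree bound $\Delta\geq4$.

\begin{theorem}\label{thm:main}
Let $\Delta\geq4$ be an integer. Every connected graph $G\neq C_{2,5}$ of maximum degree at most $\Delta$ satisfies
\[
\nu_s(G)\geq\left\lceil\frac{n(G)-1}{\lfloor\Delta^2/4\rfloor+\Delta}\right\rceil .
\]
\end{theorem}

Graphs of every order attaining this bound are given at the end of Section \ref{sec:proof}, where we also derive the following.

\begin{corollary}\label{cor:J}
Conjecture \ref{conj:J} is true.
\end{corollary}

\begin{corollary}\label{cor:4}
Every connected graph $G\neq C_{2,5}$ of maximum degree at most $4$ satisfies $\nu_s(G)\geq\frac18(n(G)-1)\geq\frac1{16}(m(G)-2)$. In particular $\nu_s(G)\geq\frac1{17}m(G)$, unless $G$ is $4$-regular with $n(G)=9$ and $\nu_s(G)=1$.
\end{corollary}

The proof of Theorem \ref{thm:main} uses none of the bounds above, but it borrows several ideas. Local reduction of a minimal counterexample is the method of \cite{JRS14,Nguyen14,Joos14}, and spreading the weight of a vertex over its neighbors appears in \cite{Joos16}. Claim \ref{clm:sym} is a form of Zykov's symmetrization \cite{Zykov49}, and the greedy count in Claim \ref{clm:2conn} follows Harant and Schiermeyer \cite{HS01}. We also study the edges that conflict with only one edge of an induced matching, as in the local search of Gotthilf and Lewenstein \cite{GL06} and of F\"urst, Leichter and Rautenbach \cite{FLR17}. These edges form a graph with strong matching number $1$, a class investigated in \cite{CGTT90}. Unlike \cite{Joos16,JN16}, we do not give an algorithm.

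\section{Proof of the main theorem}\label{sec:proof}

We identify a set $X\subseteq V$ with the subgraph it induces, and write $X+x$ and $X-x$ for adding and removing a vertex. Let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, let $\partial X$ be the set of vertices in $X$ with a neighbor outside $X$, and let $d^{out}(X)$ be the number of edges leaving $X$. For an edge $f=xy$ put $N[f]=N(x)\cup N(y)$. The degree of $x$ is $d(x)$, and $\delta(G)$ is the minimum degree. An \emph{end-vertex} is a vertex of degree $1$, and a set with one vertex is \emph{trivial}. We say that $X$ is \emph{complete} to $Y$ if all edges between them are present.

Two vertices are \emph{twins} if they have the same neighborhood. An induced matching covers at most one of two twins, so adding a twin of a vertex does not change $\nu_s$.

Fix $\Delta\geq4$ and put $b=\lfloor\Delta^2/4\rfloor+\Delta$. Thus $b=8,11,15,19,24,29$ for $\Delta=4,\dots,9$, and
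\[
b+1=(\lceil\Delta/2\rceil+1)(\lfloor\Delta/2\rfloor+1)\geq\tfrac14(\Delta+1)(\Delta+3).
\]
With this notation Theorem \ref{thm:main} reads as follows.

\begin{theoremvar}
If $G$ is connected and has maximum degree at most $\Delta$, then $n(G)\leq b\,\nu_s(G)+1$, unless $\Delta=4$ and $G=C_{2,5}$.
\end{theoremvar}

Let $G$ be a counterexample with the fewest vertices and, subject to this, the fewest edges. Writing $n=n(G)$ and $\nu=\nu_s(G)$, we have
\begin{equation}\label{eq:n}
n\geq b\nu+2.
\end{equation}
If $\Delta=4$, then $G$ does not contain $C_{2,5}$, which is $4$-regular. So every connected set $C\subsetneq V$ satisfies $|C|\leq b\nu_s(C)+1$. We call $C$ \emph{tight} if equality holds; trivial sets are tight. By minimality,
\begin{equation}\label{eq:grow}
\text{\em if $C$ is tight, $|C|\leq n-2$ and $x\in N(C)$, then $\nu_s(C+x)>\nu_s(C)$.}
\end{equation}
If $N[f]\subseteq X$ for an edge $f$, then $\nu_s(G-X)\leq\nu-1$. Summing over the components of $G-X$ and using (\ref{eq:n}), we get
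\begin{equation}\label{eq:many}
\text{\em if $N[f]\subseteq X$, then $G-X$ has at least $b+2-|X|$ tight components.}
\end{equation}

Our aim is to give each vertex one unit of charge and to move all charge to a maximum induced matching so that no edge receives more than $b$. This yields $n\leq b\nu$, contrary to (\ref{eq:n}). Claims \ref{clm:cut}--\ref{clm:deg} prepare for this by excluding small degrees. The proof for $\Delta\geq6$ ends with Claim \ref{clm:small}, and the remaining claims treat $\Delta\in\{4,5\}$.

\begin{claim}\label{clm:cut}
For every vertex $w$, at most one component of $G-w$ is nontrivial.
\end{claim}
\begin{proof}
Let $L_1,\dots,L_c$ be the components, so $c\leq\Delta$, and suppose that two are nontrivial. Let $L_i^+$ consist of $L_i$, $w$, and one neighbor of $w$ from each other component. It is a connected proper subset of $V$ with $|L_i|+c$ vertices.

If $\nu_s(L_i^+)=\nu_s(L_i)$ for some $i$, then $|L_i|\leq b\nu_s(L_i)+1-c$. Adding the bounds for the other components gives $n-1\leq b\nu$, a contradiction. So for every $i$, a maximum induced matching of $L_i^+$ has more than $\nu_s(L_i)$ edges and therefore covers $w$. Removing its edge at $w$ leaves an induced matching $M_i$ in $L_i\setminus N(w)$ of size $\nu_s(L_i)$.

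By (\ref{eq:n}) some component, say $L_1$, is tight. By (\ref{eq:grow}), a maximum induced matching of $L_1+w$ together with $M_2,\dots,M_c$ shows that $\nu\geq1+\sum_i\nu_s(L_i)$. Hence $n-1\leq b(\nu-1)+c\leq b\nu$, a contradiction.
\end{proof}

\begin{claim}\label{clm:sym}
If $N(z)\subsetneq N(y)$, then $y$ is adjacent to an end-vertex.
\end{claim}
\begin{proof}
Otherwise $G-y$ is connected by Claim \ref{clm:cut}. Delete the edges from $y$ to $N(y)\setminus N(z)$. The resulting graph $G'$ is $G-y$ with a twin of $z$ added, so it is connected and $\nu_s(G')=\nu_s(G-y)\leq\nu$. Since $y$ has degree less than $\Delta$ in $G'$, the exception in Theorem 1' does not apply. Thus $G'$ is a counterexample with fewer edges.
\end{proof}

\begin{claim}\label{clm:2conn}
$G$ is $2$-connected, and there are no vertices $y,z$ with $N(z)\subsetneq N(y)$.
\end{claim}
\begin{proof}
By Claims \ref{clm:cut} and \ref{clm:sym} it suffices to exclude end-vertices. Suppose that the set $F$ of neighbors of end-vertices is nonempty. By Claim \ref{clm:sym}, each neighbor of a vertex of $F$ is an end-vertex or lies in $F$. Hence $V\setminus F$ is the set of end-vertices, and $F$ is connected.

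Put $F_1=F$. While $F_i\neq\emptyset$, choose a vertex $v_i$ of minimum degree in $F_i$, let $X_i$ consist of $v_i$ and its neighbors in $F_i$, and put $F_{i+1}=F_i\setminus X_i$. This partitions $F$ into $X_1,\dots,X_s$. The vertices $v_i$ are pairwise nonadjacent, so a pendant edge at each of them gives $\nu\geq s$. Every vertex of $X_i$ has at least $|X_i|-1$ neighbors in $F_i$. At least $s-1$ edges join different parts, and each adds one more to the degree of its end in the later part. With $d_F$ denoting degrees in $F$, we obtain
\begin{align*}
n\leq\sum_{x\in F}(\Delta+1-d_F(x))
&\leq\sum_{i=1}^s|X_i|(\Delta+2-|X_i|)-(s-1)\\
&\leq(b+1)s-(s-1)\leq b\nu+1,
\end{align*}
contradicting (\ref{eq:n}).
\end{proof}

Let $C\subseteq V$ have $bj+1$ vertices for an integer $j\geq1$, and let $Y\subseteq N(C)$ with $|Y|\leq\Delta$. We call the pair $(C,Y)$ \emph{reducible} if
\begin{itemize}
\item[(a)] $C\setminus\partial C$ has an induced matching of size $j$, and
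\item[(b)] for each $y\in Y$, the set $C+y$ has an induced matching of size $j+1$ whose vertices in $C$ have all their neighbors in $C\cup Y$.
\end{itemize}
For such a pair, let $G(C,Y)$ be $G-C$ with a new vertex $c$ joined to $Y$. Its maximum degree is at most $\Delta$. An induced matching of $G(C,Y)$ that avoids $c$ can be extended in $G$ by the matching in (a). One that contains an edge $cy$ covers no other vertex of $Y$, so $cy$ can be replaced by the matching in (b). Hence $\nu_s(G(C,Y))\leq\nu-j$, and
\begin{equation}\label{eq:red}
n(G(C,Y))=n-bj\geq b\,\nu_s(G(C,Y))+2.
\end{equation}

\begin{claim}\label{clm:minus}
If $\Delta=4$, then no set induces $C_{2,5}$ minus a vertex.
\end{claim}
\begin{proof}
Let $Q$ be such a set, with classes $\{z\}$, $\{x_1,x_2\}$, $\{v_1,v_2\}$, $\{u_1,u_2\}$, $\{y_1,y_2\}$. Only $x_1,x_2,y_1,y_2$ can have a neighbor outside $Q$, at most one each. A vertex $w\in N(Q)$ is not adjacent to all four, so up to symmetry $wx_1\in E$ and $wy_1\notin E$. Then $wx_1$ and $u_1y_1$ are independent. Together with the edge $u_1v_1$, this shows that $(Q,N(Q))$ is reducible.

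The graph $G(Q,N(Q))$ is connected, so it equals $C_{2,5}$ by (\ref{eq:red}) and minimality. Thus $G$ consists of $Q$, a second copy $Q'$, and a perfect matching between their vertices of degree $3$. Label $Q'$ so that $x_1x_1'\in E$ and $y_1y_1'\notin E$. Then $\{x_1x_1',u_1y_1,u_1'y_1'\}$ is an induced matching. As $n=18$, this contradicts (\ref{eq:n}).
\end{proof}

\begin{claim}\label{clm:red}
If $(C,Y)$ is reducible, then $G-C$ has a tight component disjoint from $Y$. In particular $Y\neq N(C)$.
\end{claim}
\begin{proof}
By minimality and Claim \ref{clm:minus}, every component of $G(C,Y)$ satisfies the inequality of Theorem 1'. By (\ref{eq:red}) at least two do so with equality, and one of these avoids the new vertex.
\end{proof}

\begin{claim}\label{clm:tight}
If $C$ is tight and $2\leq|C|\leq n-2$, then $|N(C)|\geq\Delta+1$ or $|\partial C|\geq2\Delta-2$. In both cases $d^{out}(C)\geq\Delta+1$.
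\end{claim}
\begin{proof}
Let $C$ be a smallest set for which this fails, and put $A=\partial C$ and $j=\nu_s(C)$. The pair $(C,N(C))$ satisfies (b) by (\ref{eq:grow}), so it violates (a) by Claim \ref{clm:red}. Thus $\nu_s(C\setminus A)\leq j-1$, and the number $\tau$ of tight components of $C\setminus A$ satisfies $|A|+\tau\geq b+1$.

Every vertex of $A$ has at most $\Delta-1$ neighbors in $C$. If $z$ were isolated in $C\setminus A$, then adding a twin of $z$ to $C$ would give a connected graph of maximum degree at most $\Delta$, order $bj+2<n$ and strong matching number $j$. This is impossible by minimality and Claim \ref{clm:minus}. So the $\tau$ tight components are nontrivial, and by the choice of $C$ each sends at least $\Delta+1$ edges to $A$. Consequently
\[
\frac{(\Delta+1)(\Delta+3)}4\leq|A|+\tau\leq|A|\Big(1+\frac{\Delta-1}{\Delta+1}\Big)\leq\frac{2\Delta(2\Delta-3)}{\Delta+1}.
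\]
This rearranges to $\Delta(\Delta-5)(\Delta-6)+\Delta+3\leq0$, which is false.
\end{proof}

\begin{claim}\label{clm:deg}
$\delta(G)\geq3$, and $\delta(G)\geq4$ if $\Delta\geq10$.
\end{claim}
\begin{proof}
Let $uv$ be an edge with $d(u)\in\{2,3\}$. Among the tight components of $G-N[uv]$, let $\alpha$ have a neighbor in $N(u)$ and let $\beta$ have none. Then $\alpha\leq(d(u)-1)(\Delta-1)$, and (\ref{eq:many}) gives
\[
\alpha+\beta\geq\lfloor\Delta^2/4\rfloor+2-d(u).
\]
A component $C$ of the second kind has $N(C)\subseteq N(v)-u$, so it is nontrivial by Claim \ref{clm:2conn}. By Claim \ref{clm:tight} it receives at least $2\Delta-2$ of the at most $(\Delta-1)^2$ edges from $N(v)-u$ to $V\setminus N[uv]$. Hence $\beta\leq\frac12(\Delta-1)$. For $d(u)=3$ we obtain $\lfloor\Delta^2/4\rfloor-1\leq\frac52(\Delta-1)$, so $\Delta\leq9$.

Now let $N(u)=\{v,w\}$. As $w$ is not a cut vertex, each component of the first kind also receives an edge from $N(v)-u$. So $\alpha+(2\Delta-2)\beta\leq(\Delta-1)^2$, and with $\alpha\leq\Delta-1$ this gives $\lfloor\Delta^2/4\rfloor\leq\alpha+\beta\leq\frac32\Delta-2$. It follows that $\Delta=4$, $\alpha=3$, $\beta=1$, and all these edge counts are exact. In particular, the vertices of $N(v)-u$ have degree $4$. Each component of the first kind has just two leaving edges and is trivial by Claim \ref{clm:tight}, so all neighbors of $w$ have degree $2$. Exchanging $v$ and $w$ gives a contradiction.
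\end{proof}

We turn to the matching. For a maximum induced matching $M$ with vertex set $V(M)$, call a vertex outside $V(M)$ a \emph{hole}, \emph{single} or \emph{multiple} if it has no, one, or at least two neighbors in $V(M)$, respectively. No two holes are adjacent. We call $M$ \emph{optimal} if it has the fewest holes among all maximum induced matchings.

Let $M$ be optimal, let $e=uv\in M$, and put $R=V(M)\setminus\{u,v\}$. In the subgraph induced by the vertices with no neighbor in $R$, let $H$ be the component containing $e$. Every vertex of $N(H)$ lies outside $R$ and has a neighbor in $R$. Since $M$ is maximum, $H$ has no two independent edges.

For each edge $f$ of $H$, the set $M-e+f$ is a maximum induced matching. Its holes are the vertices of $H\setminus N[f]$ and the holes of $M$ outside $H$. Therefore
\begin{equation}\label{eq:swap}
|H\setminus N[f]|\geq|H\setminus N[e]|.
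\end{equation}
If equality holds, then $M-e+f$ is optimal, and we call $f$ a \emph{substitute}.

Partition $H\setminus\{u,v\}$ into the sets $U,W,T,Z$ of vertices adjacent to $u$ only, to $v$ only, to both, and to neither. Then $U\cup W$ is the set of single neighbors of $u$ and $v$. For $x\in U\cup W$, the set $Z(x)=N(x)\cap Z$ consists of all holes adjacent to $x$.

\begin{claim}\label{clm:H}
Let $x\in W$, $z\in Z(x)$ and $\ell=|Z(x)|$. The following hold, also with $U$ and $W$ exchanged.
\begin{itemize}
\item[(i)] Each vertex of $T\setminus N(x)$ is complete to $Z(x)$, and each $y\in U\setminus N(x)$ has $Z(y)=Z(x)$.
\item[(ii)] $|U\setminus N(x)|\geq\ell$. Each of $U,W$ contains at least $\ell$ vertices $x'$ with $Z(x')=Z(x)$, so $z$ has at least $2\ell$ neighbors in $U\cup W$.
\item[(iii)] $|W\setminus N[xz]|\geq\ell-1$.
\item[(iv)] If $x'\in U\cup W$ and neither of $Z(x),Z(x')$ contains the other, then two vertices of $T$ are complete to $Z(x)\cup Z(x')$.
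\end{itemize}
\end{claim}
\begin{proof}
(i) Let $y\in(U\cup T)\setminus N(x)$. The edges $uy$ and $xz$ are not independent, so $yz\in E$. This holds for all $z\in Z(x)$. For $y\in U$ the reverse inclusion follows by symmetry.

(ii) We have $H\setminus N[vx]=(Z\setminus Z(x))\cup(U\setminus N(x))$, so (\ref{eq:swap}) gives the inequality. By (i) this provides the vertices in $U$. The same argument applied to one of them provides those in $W$.

(iii) By (i), $H\setminus N[xz]=(Z\setminus Z(x))\cup\{u\}\cup(W\setminus N[xz])$. Apply (\ref{eq:swap}).

(iv) By (ii) we may take $x'\in U$. Any two vertices of $U\cup W$ with incomparable sets $Z(\cdot)$ are adjacent, as otherwise $H$ has two independent edges. So $xx'\in E$, and (i) shows that $N[xx']$ contains $U\cup W$. It also contains $u$, $v$ and at least two vertices of $Z$. By (\ref{eq:swap}) it misses two vertices of $T$, and (i) applies to these.
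\end{proof}

\begin{claim}\label{clm:C25}
If $|U|,|W|\leq3$ and $|Z(x)|=2$ for some $x\in U\cup W$, then $\{u,v\}\cup U\cup W\cup Z(x)$ has $C_{2,5}$ as a spanning subgraph. Consequently, if $\Delta=4$, then no single vertex of any optimal matching is adjacent to two holes.
\end{claim}
\begin{proof}
By Claim \ref{clm:H}(ii) and (iii), we can write $W=\{x_1,x_2,u'\}$ and $U=\{y_1,y_2,v'\}$, where $Z(x_i)=Z(y_i)=Z(x)$ and this set differs from $Z(u')$ and $Z(v')$. By (i), all edges $v'x_i$ and $u'y_i$ are present. By (ii) and (iii), there is no edge $x_iy_j$, $u'x_i$ or $v'y_i$. As $v'x_1$ and $u'y_1$ are not independent, $u'v'\in E$. So $Z(x)$, $\{x_1,x_2\}$, $\{v,v'\}$, $\{u,u'\}$, $\{y_1,y_2\}$ are the classes of a $C_{2,5}$. For the last statement, note that $\Delta=4$ gives $|Z(x)|\leq2$ by (ii).
\end{proof}

From now on, $M$ is an optimal matching that minimizes $\sum_{x\in V(M)}d(x)$. Put $\lambda=\frac13$ if $\Delta\leq9$ and $\lambda=\frac14$ otherwise, so that $\lambda\delta(G)\geq1$ by Claim \ref{clm:deg}. Each vertex starts with one unit of charge, which moves in two steps.
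\begin{enumerate}
\item A hole with $s$ multiple neighbors sends $\lambda$ to each of them. If $\lambda s<1$, then it has a single neighbor, and it divides $1-\lambda s$ equally among its single neighbors.
\item Each single or multiple vertex divides all it holds equally among its neighbors in $V(M)$.
\end{enumerate}
Every hole sends at least one unit, so $V(M)$ ends with total charge at least $n$. By (\ref{eq:n}) we can fix an edge $e=uv\in M$ whose ends together have final charge
\begin{equation}\label{eq:over}
\mu>b.
\end{equation}
The sets $R,H,U,W,T,Z$ now refer to this edge. Put $p=|U|+|W|$, and let $\gamma$ be the total charge sent by holes to $U\cup W$.

\begin{claim}\label{clm:small}
$\Delta\in\{4,5\}$ and $d(u)=d(v)=\Delta$. Moreover, exactly one nonempty set $Z_0$ occurs among the sets $Z(x)$ with $x\in U\cup W$, and $|Z_0|=\Delta-3$.
\end{claim}
\begin{proof}
A multiple vertex sends at most $\sigma=\frac12(1+(\Delta-2)\lambda)$ along each edge to $V(M)$. Hence
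\begin{equation}\label{eq:mu}
\mu\leq2+p+\gamma+(d(u)+d(v)-2-p)\sigma.
\end{equation}
A hole $z$ sends at most $1/d(z)$ to each single neighbor, because $\lambda\geq1/d(z)$. By Claim \ref{clm:H}(ii), a single vertex thus receives at most $\frac12$, so $\gamma\leq p/2$.

If $\Delta\geq8$, then $\sigma\geq\frac32$ and $\mu\leq2+(2\Delta-2)\sigma$. This bound equals $23$ for $\Delta=8$, $\frac{86}3$ for $\Delta=9$, and $\frac14(\Delta^2+\Delta+6)$ for $\Delta\geq10$, contradicting (\ref{eq:over}). So $\Delta\leq7$. For $\Delta=5,6,7$, respectively, (\ref{eq:mu}) gives
\begin{equation}\label{eq:567}
\mu\leq10+\gamma,\qquad\mu\leq\tfrac{41}3-\tfrac p6+\gamma,\qquad\mu\leq18-\tfrac p3+\gamma.
\end{equation}

Suppose that the sets $Z(x)$ have two different maximal members. By Claim \ref{clm:H}(iv), each hole adjacent to $U\cup W$ has two neighbors in $T$. Also $|U|\geq2$ by (ii), so $\Delta\geq5$, and $p\leq2\Delta-6$. If $|Z(x)|=\ell$, then the holes adjacent to $x$ have degree at least $2\ell+2$, and $x$ receives at most $\ell/(2\ell+2)$. Thus $\gamma\leq p/4$ for $\Delta=5$ and $\gamma\leq p/3$ for $\Delta=6,7$. The bounds in (\ref{eq:567}) are then at most $11$, $\frac{44}3$ and $18$, contradicting (\ref{eq:over}).

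So the union $Z_0$ of the sets $Z(x)$ is empty or is one of them. Put $k=|Z_0|$. Then $\gamma\leq k$, and Claim \ref{clm:H}(ii) and (iii) give $2k\leq\Delta$ and $p\geq4k-2$. By (\ref{eq:567}), $\mu\leq14+\frac k3\leq15$ if $\Delta=6$, and $\mu\leq\frac{56-k}3<19$ if $\Delta=7$. Hence $\Delta\in\{4,5\}$.

Now $\sigma\leq1$, $b=3\Delta-4$ and $k\leq\Delta-3$, the last by Claim \ref{clm:C25} when $\Delta=4$. As $\mu\leq d(u)+d(v)+k$ by (\ref{eq:mu}), we get $d(u)=d(v)=\Delta$ and $k=\Delta-3$. Finally, if $k=2$ and some $Z(x)$ equals $\{z\}$, then Claim \ref{clm:H}(ii) gives $d(z)\geq4+2$, which is impossible.
\end{proof}

Keep $k=\Delta-3$. By Claim \ref{clm:small} and the choice of $M$,
\begin{equation}\label{eq:full}
\text{\em both ends of every substitute have degree $\Delta$.}
\end{equation}
Let $U_1$ and $W_1$ be the sets of vertices of $U$ and $W$ that are adjacent to $Z_0$, and put $U_0=U\setminus U_1$ and $W_0=W\setminus W_1$. By Claim \ref{clm:H}, $|U_1|,|W_1|\geq k$ and $|U_0|,|W_0|\geq k-1$. Moreover, $U_0$ is complete to $W_1$, $W_0$ is complete to $U_1$, and we can fix nonadjacent vertices $x\in W_1$ and $y\in U_1$. Considering the edges $v'x$ and $u'y$, we see that
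\begin{equation}\label{eq:star}
\text{\em for $v'\in U_0$ and $u'\in W_0$, one of $u'v'$, $u'x$, $v'y$ is an edge.}
\end{equation}
An \emph{exit} is an edge from $\{u,v\}$ to $V\setminus H$. Let $q$ be the number of exits.

\begin{claim}\label{clm:T}
$Z=Z_0$, $T=\emptyset$ and $|H|=b+1-q$.
\end{claim}
\begin{proof}
A vertex $z'\in Z\setminus Z_0$ would have a neighbor $t\in T$. By Claim \ref{clm:H}(i), $t$ is complete to $Z_0$ or to $U_1\cup W_1$. Since $t$ has at most $k$ neighbors besides $u,v,z'$, we get $N(t)=\{u,v,z'\}\cup Z_0$. Any edge between $U_0$ and $W_1$, or between $W_0$ and $U_1$, would be independent of $tz'$. So $U_0=W_0=\emptyset$, which forces $\Delta=4$, $Z_0=\{z\}$ and $|T|\leq2$. Now $N[tz]$ contains at least $p+5$ vertices of $H$, while $N[e]$ contains at most $p+4$. This contradicts (\ref{eq:swap}), so $Z=Z_0$.

Each vertex of $Z$ has at most three multiple neighbors and so sends exactly one unit. Each exit carries at most $\sigma\leq1$. Therefore
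\[
\mu\leq|H|+q=2\Delta+k-|T|=b+1-|T|,
\]
and the claim follows from (\ref{eq:over}).
\end{proof}

Put $i=|U_1|$ and $j=|W_1|$, so $i+j\leq\Delta$. Not counting the edges given by (\ref{eq:star}), we have found
\[
m_0=1+p+k(i+j)+j|U_0|+i|W_0|
\]
edges in $H$.

\begin{claim}\label{clm:q1}
$q\geq1$.
\end{claim}
\begin{proof}
Otherwise $H$ is tight and $|U|=|W|=\Delta-1$. As $H\neq V$, we have $R\neq\emptyset$ and $|H|\leq n-2$. We may assume $i\geq j$. If $i=j=k$, then the known edges give $x$ and $y$ degree $\Delta$, so (\ref{eq:star}) yields all four edges between $U_0$ and $W_0$. Otherwise (\ref{eq:star}) yields at least one edge, unless $U_0=\emptyset$. The possibilities are as follows.
\[
\begin{array}{c|cccc|cc}
&\multicolumn{4}{c|}{\Delta=4}&\multicolumn{2}{c}{\Delta=5}\\
(i,j)&(1,1)&(2,1)&(2,2)&(3,1)&(2,2)&(3,2)\\\hline
m_0&13&15&15&17&25&27\\
m(H)\geq&17&16&16&17&29&28
\end{array}
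\]
In each case $d^{out}(H)\leq\Delta(b+1)-2m(H)\leq4$, contradicting Claim \ref{clm:tight}.
\end{proof}

To exclude $q=1$ we need two assertions, which also serve at the very end. Since $\delta(G)\geq3$ and each vertex of $N(H)$ has a neighbor in $R$,
\begin{equation}\label{eq:notriv}
\begin{array}{c}
\text{\em if $H\subseteq X\subseteq H\cup N(H)$ and $|X\setminus H|\leq2$,}\\
\text{\em then $G-X$ has no trivial component.}
\end{array}
\end{equation}

\begin{assert}\label{as:out}
Let $X$ be as in (\ref{eq:notriv}), with $|X|=b$ and $d^{out}(X)\leq2\Delta+1$. Then every edge of $X$ has an end in $\partial X$.
\end{assert}
\begin{proof}
By (\ref{eq:notriv}) and Claim \ref{clm:tight}, $G-X$ has at most one tight component. Apply (\ref{eq:many}).
\end{proof}

\begin{assert}\label{as:III}
Let $\Delta=4$. There is no set $X$ with $H\subseteq X\subseteq H\cup N(H)$ that is spanned by a blow-up with classes $\{s\}$, $\{x_1,x_2\}$, $\{v_1,v_2\}$, $\{t\}$, $\{y_1,y_2\}$ such that $X-y_2\subseteq H$.
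\end{assert}
\begin{proof}
Such a set has $d^{out}(X)\leq8$ and $s,t\notin\partial X$. By Assertion \ref{as:out}, each $a\in\{x_1,x_2,v_1,v_2\}$ has a neighbor $a^*$ outside $X$, and its other neighbors are its three neighbors in the blow-up. Put $O=N(y_1)\setminus X$, so $|O|\leq2$. By the symmetries of the blow-up that fix $y_1$ and $y_2$, it suffices to treat two cases.
\medskip

\noindent\underline{Case 1}: {\em $x_1^*\notin O$ or $x_1^*=v_1^*$.}

Put $w=v_1^*$, $C=X+w$ and $Y=(O\cup\{x_1^*,v_2^*\})-w$. The pair $(C,Y)$ is reducible. Indeed, the edge $tv_1$ gives (a). For (b), given $a\in Y$, take $\{ay_1,x_1v_1\}$ if $a\in O$. If $a\notin O$, take $\{ax_1,ty_1\}$ when $a=x_1^*$, and $\{av_2,sy_1\}$ when $a=v_2^*$.

By Claim \ref{clm:red}, $G-C$ has a tight component $D$ with $N(D)\subseteq\{w,x_2,y_2\}$. At most six edges go from these three vertices to $V\setminus C$. By (\ref{eq:notriv}) and Claim \ref{clm:tight} there are six, and all end in $D$. Hence $G'=G-(D\cup\{w,v_1,x_2,y_2\})$ has no edge to $D+w$. It is connected, since every other component of $G-C$ has a neighbor on the cycle $sx_1v_2ty_1$. By (\ref{eq:grow}), $\nu\geq\nu_s(D)+1+\nu_s(G')$. So $n=|D|+4+n(G')\leq8(\nu-1)+6$, contradicting (\ref{eq:n}).
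\medskip

\noindent\underline{Case 2}: {\em $O=\{w,w'\}$ with $w\neq w'$, $w=v_1^*=v_2^*$ and $w'=x_1^*=x_2^*$.}

The fourth neighbors of $w$ and $w'$ lie in $R$. So the edges leaving $N[x_1v_1]$ start in $\{s,t,w,w'\}$, and they end in $y_1$, $y_2$ and at most two vertices of $R$. Of these ends only $y_1$ is isolated in $G-N[x_1v_1]$. By Claim \ref{clm:tight} this graph has no other tight component, contradicting (\ref{eq:many}).
\end{proof}

\begin{claim}\label{clm:q2}
$q\geq2$.
\end{claim}
\begin{proof}
Suppose $q=1$. Then $|H|=b$, and we may assume $|U|=\Delta-1$ and $|W|=\Delta-2$. For $\Delta=4$, the pairs $(i,j)=(1,1)$, $(2,1)$, $(3,1)$, $(1,2)$, $(2,2)$ give $m_0=11,12,13,13,12$, and (\ref{eq:star}) adds an edge in the first case. For $\Delta=5$, the pairs $(2,2)$, $(3,2)$ give $m_0=22,23$. So $d^{out}(H)\leq2\Delta+1$, and Assertion \ref{as:out} applies to $H$. As $u\notin\partial H$, we have $y\in\partial H$.

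We show that $U_0$ is complete to $W_0$. Suppose that $v'\in U_0$ and $u'\in W_0$ are nonadjacent. Then $W_0=\{u'\}$. The neighbors of $y$ are $u$, $u'$, the vertices of $Z$ and one vertex outside $H$, so (\ref{eq:star}) gives $u'x\in E$. For $\Delta=5$ this contradicts Claim \ref{clm:H}(iii). For $\Delta=4$, the vertex $x$ is adjacent to $v$, $u'$ and all of $Z\cup U_0$, so $|U_0|=1$ and $|U_1|=2$. Then both $x$ and $u'$ have four neighbors in $H$, contradicting Assertion \ref{as:out}.

Thus $H$ is spanned by a blow-up with classes $Z$, $W_1$, $U_0+v$, $W_0+u$, $U_1$. Up to symmetry its type is $(1,2,2,1,2)$, $(3,2,k,k,k)$ or $(1,1,2,2,2)$. The first is excluded by Assertion \ref{as:III}.
\medskip

\noindent\underline{Case 1}: {\em The classes $V_1,\dots,V_5$ have sizes $3,2,k,k,k$.}

In the blow-up, the vertices of $V_2\cup V_5$ have degree $\Delta$ and those of $V_1\cup V_3$ have degree $\Delta-1$. By Assertion \ref{as:out}, each of the latter has one neighbor outside $H$. Let $a\in V_1$, let $w$ be its neighbor outside $H$, and let $f$ join $a$ to $V_2$. Then $N[f]=(H\setminus V_4)+w$ has $2\Delta$ vertices, so $G-N[f]$ has at least $k+1$ tight components by (\ref{eq:many}).

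One of them, say $D$, avoids $V_4$, and it is nontrivial by (\ref{eq:notriv}). Its neighbors lie in $(V_1-a)\cup V_3\cup\{w\}$. These $\Delta$ vertices send at most $2\Delta-2$ edges out of $N[f]$, so by Claim \ref{clm:tight} all these edges end in $D$. A second tight component $D'$ therefore has $N(D')\subseteq V_3\cup V_5$ and $\partial D'\subseteq V_4$. By Claim \ref{clm:tight} it consists of one vertex of $V_4\setminus\partial H$. An edge from this vertex to $V_5$ contradicts Assertion \ref{as:out}.
\medskip

\noindent\underline{Case 2}: {\em $\Delta=4$ and the classes are $\{s\}$, $\{t\}$, $\{v_1,v_2\}$, $\{u_1,u_2\}$, $\{y_1,y_2\}$.}

By Assertion \ref{as:out} and symmetry, we may assume that each $a\in\{s,v_1,v_2,y_1,y_2\}$ has a neighbor $a^*$ outside $H$, necessarily unique. Put $w=v_1^*$ and $S=N[u_1v_1]=H-s+w$. By (\ref{eq:many}), $G-S$ has two tight components, and by (\ref{eq:notriv}) only $\{s\}$ can be a trivial component.

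If $s^*=v_1^*=v_2^*$, then at most four edges join $S$ to the components other than $\{s\}$, contradicting Claim \ref{clm:tight}. So we may assume $s^*\neq w$, and both tight components are nontrivial. At most ten edges leave $S$. They start in $\{t,y_1,y_2,v_2,w\}$, and only one starts at $v_2$. Hence one of the two components has at most four neighbors. By Claim \ref{clm:tight} it receives at least six edges and the other at least five, a contradiction.
\end{proof}

\begin{claim}\label{clm:four}
$\Delta=4$.
\end{claim}
\begin{proof}
Suppose $\Delta=5$. As $p=8-q$ and $|U|,|W|\geq3$, Claim \ref{clm:q2} gives $|U|=|W|=3$, and there is one exit at each of $u,v$. By Claim \ref{clm:C25}, $H$ is spanned by a $C_{2,5}$. All its edges are substitutes, so by (\ref{eq:full}) each $z\in Z$ has exactly one neighbor outside $H$. This neighbor is multiple, since otherwise Claim \ref{clm:H}(ii), applied to another edge of $M$, would give $z$ a second one. Thus $\gamma=\frac43$.

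Suppose that the exit $uw$ carries more than $\frac23$. Then $w$ has exactly two neighbors in $V(M)$ and is adjacent to at least two holes. So $w$ is not adjacent to some $x'\in W_1$. If $w$ were also nonadjacent to some $z\in Z$, then for the optimal matching $M-e+x'z$ the vertex $w$ would be single and $u$ would be a hole. Claim \ref{clm:H}(ii) would then give $u$ two neighbors outside $H$, which is false. So $w$ is complete to $Z$.

The same holds for the exit at $v$. Since $wv\notin E$ and each vertex of $Z$ has only one neighbor outside $H$, at most one exit carries more than $\frac23$. Hence $\mu\leq8+\frac43+1+\frac23=11$, contradicting (\ref{eq:over}).
\end{proof}

We can now finish the proof. We have $\Delta=4$, $Z=\{z\}$ and $p=6-q\leq4$. Each of the following edges $f$ avoids $u$ and has $|H\setminus N[f]|=1$, so it is a substitute:
\begin{itemize}
\item[(S1)] $vx$, if $|U_1|=1$;
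\item[(S2)] $x'z$, if $x'\in W_1$ is complete to $W_0$ (the hole in $H$ becomes $u$);
\item[(S3)] $vu'$, if $u'\in W_0$ is complete to $U_0$ (the hole in $H$ remains $z$).
\end{itemize}
At least one of them exists, as otherwise $|U_1|\geq2$ and $U_0,W_0\neq\emptyset$, giving $p\geq5$. The same is true with $u$ and $v$ exchanged.

Call an exit \emph{heavy} if its outer end is adjacent to two holes. A heavy exit carries $\frac56$, and any other exit at most $\frac23$. If $uw$ is heavy, then the neighbors of $w$ are $u$, a vertex of $R$ and two holes, so each of (S1)--(S3) makes $w$ single. Claim \ref{clm:C25} therefore shows that
\begin{equation}\label{eq:heavy}
\text{\em if $uw$ is heavy, then $wz\in E$ and there is no substitute (S3),}
\end{equation}
and likewise at $v$. If there are $h$ heavy exits, then $z$ has at least $h$ multiple neighbors, so $\gamma\leq1-\frac h3$. Also
\[
8<\mu\leq2+p+\gamma+\tfrac23q+\tfrac h6=8-\tfrac q3+\gamma+\tfrac h6.
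\]
With Claim \ref{clm:q2} this gives
\begin{equation}\label{eq:last}
q=2,\qquad p=4,\qquad h\leq1,\qquad\gamma+\tfrac h6>\tfrac23.
\end{equation}
We distinguish cases by the number $i+j$ of neighbors of $z$ in $H$. By Claim \ref{clm:H}(ii), $z$ cannot have exactly one single neighbor outside $H$.
\medskip

\noindent\underline{Case 1}: {\em $i+j=4$.}

Here $U_0=W_0=\emptyset$. Consider an exit, say $uw$, and suppose that it carries more than $\frac12$. Then $w$ has exactly two neighbors in $V(M)$ and is adjacent to a hole, which lies outside $H$. As $|U|\leq2$, we have $|W|\geq2$, so $w$ is not adjacent to some $x'\in W$. For the substitute $x'z$, the vertex $w$ is single and adjacent to two holes, contradicting Claim \ref{clm:C25}. So each exit carries at most $\frac12$, and $\mu\leq6+1+1=8$, contradicting (\ref{eq:over}).
\medskip

\noindent\underline{Case 2}: {\em $i+j=3$.}

One of $U_0,W_0$ is empty, so $z$ lies on a substitute and $d(z)=4$ by (\ref{eq:full}). Its neighbor outside $H$ is multiple, so $\gamma=\frac23$. By (\ref{eq:last}) there is a heavy exit, say $uw$. Since $|U_0|+|W_0|=1$, (\ref{eq:heavy}) gives $W_0=\emptyset$ and $|U_0|=1$. As $|U|\leq2$, we have $U_1=\{y\}$ and $|W_1|=2$. Now $H+w$ is spanned by a blow-up with classes $\{z\}$, $W_1$, $U_0+v$, $\{u\}$, $\{y,w\}$, contradicting Assertion \ref{as:III}.
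\medskip

\noindent\underline{Case 3}: {\em $i+j=2$.}

If $d(z)=4$, then its two neighbors outside $H$ are both single or both multiple. So either $\gamma=\frac12$ and $h=0$, or $\gamma=\frac13$, and both contradict (\ref{eq:last}). Thus $d(z)=3$, $\gamma=\frac23$ and $h=1$. By (\ref{eq:full}), $z$ lies on no substitute. By (S2) and its mirror image, $U_0=\{v'\}$ and $W_0=\{u'\}$ with $u'x,v'y\notin E$. Then $u'v'\in E$ by (\ref{eq:star}). So both (S3) and its mirror image exist, contradicting (\ref{eq:heavy}).
\medskip

This completes the proof of Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollaries \ref{cor:J} and \ref{cor:4}]
For $\Delta\geq4$, a graph as in Conjecture \ref{conj:J} satisfies $n(G)\leq b\nu_s(G)+1\leq(b+1)\nu_s(G)$. For $\Delta=3$, it is proved in \cite{JRS14} that $\nu_s(G)\geq\frac16n(G)$ for every connected graph $G\neq K_{3,3}^+$ of maximum degree $3$. This gives Corollary \ref{cor:J}.

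In Corollary \ref{cor:4} we have $m(G)\leq2n(G)\leq16\nu_s(G)+2$. So $m(G)>17\nu_s(G)$ forces $\nu_s(G)=1$, $n(G)=9$ and $m(G)=18$.
\end{proof}

The exception in Corollary \ref{cor:4} does occur. The square of $C_9$ is $4$-regular and has no induced $4$-cycle, so its complement is $4$-regular with strong matching number $1$. Theorem \ref{thm:main} does not extend to $\Delta=3$, even if $K_{3,3}^+$ is excluded. Take an edge with two end-vertices attached at each end, and identify one of these with the vertex of degree $2$ of $K_{3,3}^+$. The result has $12$ vertices and strong matching number at most $2$.

Finally, we show that Theorem \ref{thm:main} is sharp for every order. The extremal graph of Joos \cite{Joos16} is a clique of order $\lceil\Delta/2\rceil+1$ with $\lfloor\Delta/2\rfloor$ end-vertices attached to each vertex, and it has $b+1$ vertices. Arrange $s$ copies in a row and identify an end-vertex of each copy with one of the next, using no vertex twice. This graph is connected and has maximum degree $\Delta$ and order $bs+1$. Every edge meets one of the $s$ cliques, and two edges meeting the same clique are not independent, so $\nu_s\leq s$. Given $n\geq2$, take $s=\lceil(n-1)/b\rceil$. Any connected induced subgraph of order $n$ then attains the bound.

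\end{document}
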